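\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The nonlocal half-space theorem via touching balls]{The half-space theorem for nonlocal minimal surfaces via touching balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the half-space theorem of Cozzi and Thompson for nonlocal minimal surfaces. The argument is the same in all dimensions and uses only two touching balls and the Hardy--Littlewood maximal inequality.
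\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical half-space theorem}
Hoffman and Meeks~\cite{HM90} proved that a connected, properly immersed minimal surface of~$\R^3$ which stays on one side of a plane is itself a plane. Their proof compares the surface with a shrinking family of half-catenoids. It depends on the fact that the ends of these catenoids have unbounded height. In~$\R^4$ and beyond, catenoids fit inside slabs and the statement is false.

\subsection{Nonlocal minimal surfaces}
Fix an integer~$n \ge 1$ and~$s \in (0,1)$. For a measurable set~$E \subset \R^{n+1}$, write~$\sigma_E \coloneqq \chi_{\R^{n+1} \setminus E} - \chi_E$. The \emph{fractional~$s$-mean curvature} of~$E$ at~$x \in \partial E$ is
\begin{equation} \label{Hdef}
\mathrm H_{s,E}(x) \coloneqq \lim_{\varepsilon \to 0^+} \int_{\R^{n+1} \setminus B_\varepsilon(x)} \frac{\sigma_E(y)}{|y-x|^{n+1+s}} \dd y,
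\end{equation}
and~$\partial E$ is a \emph{nonlocal~$s$-minimal surface} if this quantity vanishes along it. This is the Euler--Lagrange equation of the fractional perimeter of Caffarelli, Roquejoffre, and Savin~\cite{CRS10}. Its solutions need not be minimisers, as shown by the nonlocal catenoids of D\'avila, del Pino, and Wei~\cite{DDW18}.

\subsection{The nonlocal half-space theorem}
Cozzi and Thompson discovered that, for these surfaces, the half-space theorem holds without any restriction on the dimension. The purpose of this note is to give an elementary proof of their result.

\begin{thm}[Cozzi and Thompson~{\cite[Theorem~1.2]{CT26}}] \label{thm:main}
Let~$n \ge 1$ and~$s \in (0,1)$. Suppose that a non-empty open set~$E \subset \R^{n+1}$ has smooth boundary and satisfies~$\mathrm H_{s,E} = 0$ on~$\partial E$. If~$E$ lies in a half-space, then it is a half-space.
\end{thm}

Before~\cite{CT26}, this was known for minimisers---see, e.g.,~\cite[Theorem~1.6]{CFL21}---and Cozzi and Valdinoci~\cite{CV20} had obtained flatness under a two-sided sublinear bound on the height of~$\partial E$. In~\cite[Theorem~4.1]{CT26}, the conclusion is extended to viscosity solutions that either satisfy a uniform density estimate or are~$C^1$ outside of a compact set. Kwa\'snicki and Thompson~\cite[Corollary~1.4]{KT26} later showed that the density estimate holds whenever~$|\partial E| = 0$. We shall prove Theorem~\ref{thm:tech} below, which contains all these versions. The separate planar statement~\cite[Theorem~3.1]{CT26}, about sets that only satisfy~$\mathrm H_{s,E} \le 0$, is neither used nor reproved here.

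The proof in~\cite{CT26} follows the scheme of Hoffman and Meeks. It rests on curvature estimates for the barrier~$\{x_{n+1} < |x'|^\alpha\}$, on a strong comparison principle, on density estimates, and on the~$\varepsilon$-regularity theorem of~\cite[Theorem~6.1]{CRS10}, which is needed to deal with ``graph-type'' surfaces. Our argument does without these four tools. Besides elementary integration, it uses only the weak-type bound for the maximal function.

\subsection{Strategy of the proof}
Place~$E$ below the hyperplane~$\{x_{n+1} = 0\}$ and at zero distance from it. Let~$A$ be the part of the lower half-space that~$E$ misses. We wish to show that~$A$ is empty.

We first touch~$E$ from above with a very large ball. The nonlocal equation at the contact point detects all of~$A$, and it forces~$|A \cap B_R| = o(R^n)$. In other words, the average thickness of~$A$ tends to zero at large scales. The maximal inequality then provides a point~$z \in E$, at depth comparable to~$R$, around which~$A$ has density~$o(1/R)$ \emph{at all scales}.

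Next, we inflate a ball around~$z$ until it meets~$\partial E$. We do so in the \emph{hyperbolic} metric of the lower half-space. Hyperbolic balls are Euclidean balls, so the equation can be used at the contact point, and they exhaust the half-space without ever leaving it. Since~$A$ is so sparse, contact is possible only after the ball has absorbed any point of the half-space fixed in advance. Hence,~$A$ is empty.

The passage from a one-sided bound to an integral bound, and from there to a pointwise one, is modelled on the Harnack inequality for integro-differential equations---see Caffarelli and Silvestre~\cite{CS09} and Ros-Oton and Serra~\cite{RS19}. The idea of exploiting the mass missing from~$E$ at an exterior contact point comes from~\cite{CV20,CT26}. An interior touching ball is also used in~\cite[Section~4, Step~5b]{CT26}, to obtain a density estimate, and our Proposition~\ref{prop:key}\ref{key-int} is a variant of that estimate,~\cite[Proposition~2.10]{CT26}, which keeps track of the depth of the contact point. This extra information, together with the choice of~$z$ and of the hyperbolic balls, is what replaces the regularity theory.

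\section{Two auxiliary results}

\noindent
We write~$x = (x', x_{n+1})$,~$B_r \coloneqq B_r(0)$, and~$\R^{n+1}_- \coloneqq \{x_{n+1} < 0\}$. Balls are open, and~$E^\circ$ is the interior of~$E$. The letters~$c$ and~$C$ stand for positive constants that depend only on~$n$ and~$s$.

\subsection{Viscosity solutions}
We say that~$E$ has an \emph{interior ball} at~$x \in \partial E$ if there is a ball~$B \subset E$ with~$x \in \partial B$. An \emph{exterior ball} is an interior ball for the complement of~$E$.

\begin{defn} \label{def:visc}
A measurable set~$E \subset \R^{n+1}$ satisfies~$\mathrm H_{s,E} = 0$ \emph{in the viscosity sense} if, as~$\varepsilon \to 0^+$, the integral in~\eqref{Hdef} has non-negative upper limit at each~$x \in \partial E$ where~$E$ has an interior ball, and non-positive lower limit at each~$x \in \partial E$ where~$E$ has an exterior ball.
\end{defn}

This notion is invariant under rigid motions and under passing to the complement. It is evidently satisfied by pointwise solutions and by solutions in the sense of~\cite[Definition~2.2]{CT26}. It also follows from the formulation with~$C^2$ test sets of~\cite[Definition~2.1]{CT26}. Indeed, as observed there, given an interior ball~$B$ at~$x$ one can test with~$(E \setminus B_\varepsilon(x)) \cup B$, whose curvature at~$x$ differs from the integral in~\eqref{Hdef} by~$o(1)$. When sets are identified up to measure zero, as in~\cite{CT26}, we take for~$E$ the usual representative, whose topological and measure theoretic boundaries agree.

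\subsection{The equation at a fixed scale}
For~$\rho > 0$, consider the bounded and integrable kernel
$$
K_\rho(y) \coloneqq \frac{\rho^{1+s}}{\max\{\rho, |y|\}^{n+1+s}}.
$$
At a contact point with a ball, the singular kernel of~\eqref{Hdef} can be traded for~$K_\rho$, up to an explicit error. The proof is the standard symmetrisation that gives a meaning to the principal value at such points---compare with~\cite[Section~2]{KT26}.

\begin{lem} \label{lem:scale}
Let~$\mathrm H_{s,E} = 0$ in the viscosity sense,~$x \in \partial E$, and~$\rho > 0$. If~$E$ has an interior ball of radius~$r$ at~$x$, then
$$
\int_{\R^{n+1}} \sigma_E(y) K_\rho(y-x) \dd y \ge - C \, \frac{\rho^2}{r}.
$$
If~$E$ has an exterior ball of radius~$r$ at~$x$, then the same integral is at most~$C \rho^2 / r$.
\end{lem}

\begin{proof}
The second claim is the first one for the complement of~$E$. For the first, take~$x = 0$ and write the interior ball as~$\{2 r \, y \cdot \nu > |y|^2\}$, with~$|\nu| = 1$. Set
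$$
Z \coloneqq \big\{ y \in \R^{n+1} \text{ s.t. } 2 r \, |y \cdot \nu| \le |y|^2 \big\}.
$$
If~$y \notin Z$, then one of~$\pm y$ belongs to~$E$. Thus,~$\sigma_E(y) + \sigma_E(-y) \le 2 \chi_Z(y)$ for all~$y$. Moreover,~$Z \cap \partial B_\tau$ is the equatorial band~$\{|y \cdot \nu| \le \tau^2/(2r)\}$ of the sphere~$\partial B_\tau$, so its area is at most~$C \tau^{n+1}/r$. The function~$\rho^{1+s} |y|^{-n-1-s} - K_\rho(y)$ is even, non-negative, and zero outside of~$B_\rho$. Therefore, for every~$\varepsilon > 0$,
\begin{align*}
\int_{\R^{n+1} \setminus B_\varepsilon} \sigma_E(y) \bigg( \frac{\rho^{1+s}}{|y|^{n+1+s}} - K_\rho(y) \bigg) \dd y
& \le \int_{Z \cap B_\rho} \frac{\rho^{1+s}}{|y|^{n+1+s}} \dd y \\
& \le C \, \frac{\rho^{1+s}}{r} \int_0^\rho \frac{\dd \tau}{\tau^s} \le C \, \frac{\rho^2}{r}.
\end{align*}
We conclude by letting~$\varepsilon \to 0^+$ and recalling Definition~\ref{def:visc}.
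\end{proof}

\subsection{Depth and missing volume}
For a set lying in a half-space, the lemma relates the depth of a contact point to the volume that the set misses around it.

\begin{prop} \label{prop:key}
Let~$E \subset \{x_{n+1} \le 0\}$ satisfy~$\mathrm H_{s,E} = 0$ in the viscosity sense, and set~$A \coloneqq \R^{n+1}_- \setminus E$. Let~$x \in \partial E$,~$h \coloneqq |x_{n+1}|$, and~$\rho > 0$. The following statements hold with a constant~$C_0 \ge 1$ depending only on~$n$ and~$s$.
\begin{enumerate}[leftmargin=25pt,label=$(\roman*)$]
\item \label{key-ext} If~$E$ has an exterior ball of radius~$r$ at~$x$, then
$$
\frac{|A \cap B_\rho(x)|}{\rho^n} \le C_0 \bigg( h + \frac{\rho^2}{r} \bigg).
$$
\item \label{key-int} If~$E$ has an interior ball of radius~$r$ at~$x$, then
$$
\min\{h, \rho\} \le C_0 \bigg( \frac{\rho^2}{r} + \rho \, \sup_{\tau \ge \rho} \frac{|A \cap B_\tau(x)|}{\tau^{n+1}} \bigg).
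$$
\end{enumerate}
\end{prop}

\begin{proof}
We have~$\sigma_E(y) = \sgn(y_{n+1}) + 2 \chi_A(y)$ for a.e.~$y$. The contributions of~$\sgn(y_{n+1})$ over~$\{y_{n+1} > 0\}$ and~$\{y_{n+1} < -2h\}$ cancel by symmetry about~$x$, whence
\begin{equation} \label{split}
\int_{\R^{n+1}} \sigma_E(y) K_\rho(y-x) \dd y = 2 I - S,
\end{equation}
where
$$
I \coloneqq \int_A K_\rho(y-x) \dd y \quad \text{and} \quad S \coloneqq \int_{\{|y_{n+1}| < h\}} K_\rho(y) \dd y.
$$
As~$K_\rho = \rho^{-n}$ in~$B_\rho$ and~$K_\rho(y) \le K_\rho(y', 0)$, we get
$$
c \min\{h, \rho\} \le S \le 2 h \int_{\R^n} K_\rho(y', 0) \dd y' = C h.
$$
Writing~$K_\rho = (n+1+s) \rho^{1+s} \int_\rho^{+\infty} \chi_{B_\tau} \tau^{-n-2-s} \dd \tau$, we also find
$$
\frac{|A \cap B_\rho(x)|}{\rho^n} \le I = (n+1+s) \rho^{1+s} \int_\rho^{+\infty} \frac{|A \cap B_\tau(x)|}{\tau^{n+2+s}} \dd \tau \le C \rho \, \sup_{\tau \ge \rho} \frac{|A \cap B_\tau(x)|}{\tau^{n+1}}.
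$$
By~\eqref{split} and Lemma~\ref{lem:scale}, we have~$2I \le S + C \rho^2/r$ in case~\ref{key-ext} and~$S \le 2I + C \rho^2/r$ in case~\ref{key-int}. Both claims follow from the bounds on~$S$ and~$I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\noindent
The proof needs no smoothness, and gives the following more general statement.

\begin{thm} \label{thm:tech}
Let~$n \ge 1$ and~$s \in (0,1)$. Let~$E \subset \R^{n+1}$ be a non-empty measurable subset of a half-space, with~$\mathrm H_{s,E} = 0$ in the viscosity sense. Suppose that
\begin{equation} \label{thin}
|E \cap \partial E \cap B_R| = o(R^{n+1}) \quad \text{as } R \to +\infty.
\end{equation}
Then,~$E$ lies between an open half-space and its closure.
\end{thm}

An open set does not meet its boundary, so Theorem~\ref{thm:main} is a special case. Condition~\eqref{thin} also holds under each of the two hypotheses of~\cite[Theorem~4.1]{CT26}. If~$|B_\rho(q) \setminus E| \ge c_\star \rho^{n+1}$ for some~$c_\star > 0$ and all~$q \in \partial E$ and~$\rho > 0$, then~$|E \cap \partial E| = 0$ by the Lebesgue density theorem. If~$\partial E$ is~$C^1$ outside of a compact set, then~$|\partial E| < +\infty$.

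We shall apply the Hardy--Littlewood maximal inequality~\cite[Chapter~I, Theorem~1]{S70} to characteristic functions: for every measurable~$G \subset \R^{n+1}$ and~$\lambda > 0$,
\begin{equation} \label{HL}
\Big| \Big\{ z \in \R^{n+1} \text{ s.t. } |G \cap B_\tau(z)| > \lambda \tau^{n+1} \text{ for some } \tau > 0 \Big\} \Big| \le \frac{C}{\lambda} \, |G|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
After a rigid motion, which preserves~\eqref{thin}, we have~$\sup_{y \in E} y_{n+1} = 0$. Set~$A \coloneqq \R^{n+1}_- \setminus E$. We prove in four steps that~$\R^{n+1}_- \subset E^\circ$.

\medskip
\noindent\textbf{Step 1. Touching from the outside.}
We show that
\begin{equation} \label{sparse}
|A \cap B_R| = o(R^n) \quad \text{as } R \to +\infty.
\end{equation}
Given~$\varepsilon > 0$, pick~$a \in E$ with~$a_{n+1} > -\varepsilon$, and let~$R \ge |a'| + \varepsilon$. Let~$p$ be a point of~$\overline E$ nearest to~$(a', R^2/\varepsilon)$. Then,~$p \in \partial E$ and~$E$ has an exterior ball at~$p$, whose radius~$r$ satisfies
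$$
r^2 = |p' - a'|^2 + \bigg( \frac{R^2}{\varepsilon} + |p_{n+1}| \bigg)^{\!2} \le \bigg( \frac{R^2}{\varepsilon} + \varepsilon \bigg)^{\!2}.
$$
It follows that~$r \ge R^2/\varepsilon$,~$|p_{n+1}| \le \varepsilon$, and~$|p' - a'|^2 \le 2R^2 + \varepsilon^2 \le 4R^2$. In particular,~$|p| \le 3R$ and~$B_R \subset B_{4R}(p)$. Proposition~\ref{prop:key}\ref{key-ext} with~$\rho = 4R$ gives~$|A \cap B_R| \le C \varepsilon R^n$, which proves~\eqref{sparse}.

\medskip
\noindent\textbf{Step 2. Choosing a centre.}
Let~$\delta > 0$. We show that, for every large~$R$, the ball~$Q_R \coloneqq B_R(-2R e_{n+1})$ contains a point~$z \in E^\circ$ such that
\begin{equation} \label{centre}
|A \cap B_\tau(z)| \le \frac{\delta}{R} \, \tau^{n+1} \quad \text{for all } \tau > 0.
\end{equation}
Note that~$Q_R \subset \R^{n+1}_- \cap B_{3R}$. If~$z \in Q_R$ and~$\tau \ge R$, then~$B_\tau(z) \subset B_{4\tau}$. So, for large~$R$, estimate~\eqref{sparse} yields~$|A \cap B_\tau(z)| \le \delta \tau^n \le \delta \tau^{n+1}/R$. If instead~$\tau < R$, then~$B_\tau(z) \subset B_{4R}$. Hence, by~\eqref{HL} with~$G = A \cap B_{4R}$, the points of~$Q_R$ at which~\eqref{centre} fails have measure at most
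$$
\frac{C R}{\delta} \, |A \cap B_{4R}| = o(R^{n+1}).
$$
The set~$Q_R \setminus E^\circ$ is contained in~$A \cup (E \cap \partial E)$, and so it also has measure~$o(R^{n+1})$, by~\eqref{sparse} and~\eqref{thin}. Since~$|Q_R| = |B_1| R^{n+1}$, the required point~$z$ exists.

\medskip
\noindent\textbf{Step 3. Touching from the inside.}
Suppose, for a contradiction, that there is a point~$q \in \R^{n+1}_- \setminus E^\circ$. Let~$\delta > 0$, and take~$R \ge \max\{1, |q|\}$ and~$z$ as in Step~2. Define
$$
\Phi(y) \coloneqq \frac{|y - z|^2}{|y_{n+1}|} \quad \text{for } y \in \R^{n+1}_-.
$$
This is an increasing function of the hyperbolic distance from~$z$, but we only need the following fact. For~$m > 0$, completing the square shows that
$$
\{\Phi < m\} = \big\{ y \in \R^{n+1} \text{ s.t. } |y - z|^2 + m \, y_{n+1} < 0 \big\}
$$
is the Euclidean ball of centre~$z - \frac m2 e_{n+1}$ and radius~$\sqrt{m^2/4 + m |z_{n+1}|}$. Its closure is a compact subset of~$\R^{n+1}_-$. Consequently,~$\Phi$ attains its minimum over the relatively closed set~$\R^{n+1}_- \setminus E^\circ$ at some point~$x$. Put
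$$
t \coloneqq |x - z| > 0, \qquad h \coloneqq |x_{n+1}| > 0, \qquad m \coloneqq \Phi(x) = \frac{t^2}{h}.
$$
By minimality and~$|q - z| \le 4R$,
\begin{equation} \label{mupper}
m \le \Phi(q) \le \frac{16 R^2}{|q_{n+1}|}.
\end{equation}
The ball~$\{\Phi < m\}$ is contained in~$E^\circ$ and has~$x \notin E^\circ$ on its boundary. Thus,~$x \in \partial E$ and this is an interior ball at~$x$. Its radius~$r$ is at least~$m/2$. It is also at least~$t/2$, as the ball contains~$z$. These two bounds amount to
\begin{equation} \label{radius}
\frac{t^2}{r} \le 2 \min\{h, t\}.
\end{equation}

\medskip
\noindent\textbf{Step 4. Conclusion.}
We apply Proposition~\ref{prop:key}\ref{key-int} at~$x$, with~$\rho = \theta t$ and~$\theta \coloneqq 1/(4C_0)$. For~$\tau \ge \theta t$ we have~$B_\tau(x) \subset B_{2\tau/\theta}(z)$. Using~\eqref{centre} and~\eqref{radius}, we obtain
$$
\theta \min\{h, t\} \le \min\{h, \theta t\} \le 2 C_0 \theta^2 \min\{h, t\} + C_0 \, \theta t \bigg( \frac{2}{\theta} \bigg)^{\! n+1} \frac{\delta}{R}.
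$$
As~$2 C_0 \theta^2 = \theta/2$, the first term on the right can be absorbed, leaving
$$
\min\{h, t\} \le \frac{C_1 \delta}{R} \, t,
$$
with~$C_1$ depending only on~$n$ and~$s$. If~$\delta < 1/C_1$, the right-hand side is smaller than~$t$. Therefore,~$h \le C_1 \delta t / R < t$, and then~$R \le |z_{n+1}| \le h + t \le 2t$. Accordingly,
$$
m = \frac{t^2}{h} \ge \frac{R t}{C_1 \delta} \ge \frac{R^2}{2 C_1 \delta}.
$$
Comparing with~\eqref{mupper}, we find that~$|q_{n+1}| \le 32 C_1 \delta$. Since~$q$ is fixed and~$\delta$ can be taken arbitrarily small, this contradicts~$q_{n+1} < 0$. Hence,~$\R^{n+1}_- \subset E \subset \overline{\R^{n+1}_-}$.
\end{proof}

\end{document}
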